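\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cS}{\mathcal{S}}

\begin{document}

\begin{center}
{\bf \Large A Short Proof of the Irreducibility of the Fermi Surface\\
\vspace{4pt} for Planar Graph Operators with Two Vertices per Period}

\vspace{2ex}
Claude. Autonomous unpublished manuscript
\end{center}

\vspace{2ex}
\centerline{\parbox{0.9\textwidth}{
{\bf Abstract.}\
Li and Shipman proved that a self-adjoint periodic operator on a connected, planar, doubly periodic graph with two vertices per period has an irreducible Fermi surface outside a finite set of energies, apart from certain operators with non-positive weights on the tetrakis square tiling. Their proof treats sixteen classes of graphs with the help of computer algebra. We give a short proof by hand, which rests on one $K_{3,3}$ minor and on completing a square. It also determines all the exceptional operators with complex coefficients, a problem that their paper left open.
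}}

\vspace{3ex}
\hrule
\vspace{1ex}

\section{Introduction}

At a fixed energy, the complex wavevectors of the Floquet modes of a periodic operator form its Fermi surface. For a graph operator this set is described by one Laurent polynomial, and it matters whether the polynomial factors. Irreducibility obstructs the creation, by a local defect, of embedded eigenvalues with eigenfunctions of unbounded support~\cite{KV}, whereas reducibility can be used to construct them~\cite{Shipman}. Irreducibility theorems for discrete Schr\"odinger operators on the integer lattice are found in~\cite{GKT,Liu}. Wider classes of graphs have been treated through asymptotics~\cite{FLM} and Newton polytopes~\cite{FLG}. When the energy is regarded as an additional variable, irreducibility for generic coefficients is characterized in~\cite{FL,DLi}.

Li and Shipman~\cite{LS} considered all coefficients, generic or not, on planar graphs with two vertices per period. Their result is Theorem~\ref{thm:main} below. They sort the graphs into sixteen classes, list the possible supports of two factors in each class, and eliminate the coefficients of the factors with Gr\"obner bases computed by machine. We know of no other proof in the literature.

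The proof given here has two steps. Planarity makes the dispersion function quadratic in one Floquet multiplier, up to a monomial. If this quadratic factors at infinitely many energies, its discriminant is a square times a function of the energy alone. Self-adjointness then forces both band functions to be Laurent polynomials, and the operator can be read off from them. Real and complex coefficients are handled together. This yields Theorem~\ref{thm:class}, which includes the complex case left unsolved in~\cite[\S4.5]{LS}.

Several ingredients have precedents. Sorting the graphs by the edges within a vertex orbit, and combining the symmetry of the dispersion function with unique factorization, are ideas from~\cite{LS}. Planarity conditions for doubly periodic graphs are studied in~\cite{IS}, and for a periodic drawing the inequalities of Lemma~\ref{lem:planar} are the familiar bounds on intersection numbers of curves on a torus. Our discriminant is the classical one from the theory of periodic Jacobi matrices, where its double zeros mark closed gaps~\cite[Ch.~7]{Teschl}. The discriminant with respect to the energy is used for two-vertex graphs in~\cite[\S3]{DLi}. Lemma~\ref{lem:disc} is an elementary specialization argument of Bertini--Noether type. We prove all of these lemmas directly.

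\section{Periodic operators and their Fermi surfaces}

Let $\ZZ^2$ act freely on a graph $\Gamma$, by $v\mapsto v+n$, with two orbits of vertices represented by $v_1$ and $v_2$. The graph is {\em planar} if it has a drawing in the plane without crossings. We do not need the drawing to be periodic.

\subsection{Periodic operators}

A periodic graph operator $A$ is a translation-invariant matrix $A(u,v)$, indexed by the vertices, with finitely many nonzero entries in each row. Its associated graph has an edge $\{u,v\}$ exactly when $A(u,v)\ne0$, so diagonal entries correspond to loops. Throughout, {\em $A$ is self-adjoint and its associated graph $\Gamma$ is connected and planar.}

Write $z=(z_1,z_2)=(x,y)$ and $z^n=x^{n_1}y^{n_2}$. For a Laurent polynomial $h=\sum h_nz^n$, put $h^*=\sum\bar h_nz^{-n}$. Thus $h^*=\bar h$ on the torus $|x|=|y|=1$. We extend this involution to polynomials in the energy by $E^*=E$. The Floquet matrix of $A$ is
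\begin{equation}
  \hat A(z)=\Big[\sum_{n\in\ZZ^2}A(v_i,v_j+n)\,z^n\Big]_{i,j=1,2}
  =\begin{bmatrix} a & b\\ b^* & c\end{bmatrix},
  \qquad a^*=a,\quad c^*=c .
\end{equation}
It is Hermitian on the torus.

\subsection{The Fermi surface}

The {\em dispersion function} is
\begin{equation}
  D=\det\big(\hat A(z)-E\big)=(E-a)(E-c)-bb^* .
\end{equation}
For fixed $E\in\CC$, its zero set in the variables $k_j$, where $z_j=e^{ik_j}$, is the {\em Fermi surface}. As in~\cite{LS}, the surface is called {\em reducible at $E$} if $D(\cdot,E)$ is a product of two Laurent polynomials in $z$, neither of them a monomial. We apply the same term to $D$ itself and to other polynomials in $z^{\pm1}$ and $E$. ``Almost all'' means all but finitely many.

A {\em relabeling} is any combination of a change of basis of $\ZZ^2$, a replacement of $v_2$ by a translate, and an interchange of $v_1$ and $v_2$. It leaves the operator unchanged and alters $D$ at most by an invertible monomial substitution. Hence it does not affect reducibility.

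\subsection{Theorems}

The graph of the {\em tetrakis square tiling} is the square grid together with one vertex in each square, joined to the four corners.

\begin{theorem}[Li and Shipman]\label{thm:main}
Let $A$ be a self-adjoint doubly periodic graph operator with complex coefficients. Suppose that its graph $\Gamma$ is connected and planar and has two vertices per period. Then either (i) the Fermi surface is irreducible at almost all energies, or (ii) it is reducible at every energy.

(a) If the coefficients are real, and positive on all edges other than loops, then (i) holds.

(b) In case (ii), removing the loops from $\Gamma$ leaves the graph of the tetrakis square tiling, and every factorization of type $D=D_1(z_1)D_2(z_2)$ has the form
\begin{equation}\label{eq:form}
  D=C\big(\alpha_1z_1+\bar\alpha_1z_1^{-1}+\beta_1+\gamma_1E\big)
     \big(\alpha_2z_2+\bar\alpha_2z_2^{-1}+\beta_2+\gamma_2E\big)
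\end{equation}
with $C$ constant, $\alpha_j\in\CC$, and $\beta_j,\gamma_j\in\RR$. For real coefficients, \eqref{eq:form} is the only factorization, the $\alpha_j$ are real, and the operators satisfying (ii) have an explicit parameterization by four real variables.
\end{theorem}

The conventions in (b) are those of~\cite{LS}. Factors are determined up to monomials. In the last sentence, the periods are taken along the square grid, and the parameter count ignores the addition of a constant to $A$. At a fixed energy each factor of~\eqref{eq:form} splits further into two binomials, and regroupings of these do not count as new factorizations.

We deduce Theorem~\ref{thm:main} from a more precise statement.

\begin{theorem}\label{thm:class}
Under the hypotheses of Theorem~\ref{thm:main}, the Fermi surface is reducible at infinitely many energies if and only if, after a relabeling, $c$ is a real constant and
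\begin{equation}\label{eq:class}
  a=c+ff^*-gg^*,\qquad b=fg,\qquad f=f_0+f_1x,\qquad g=g_0+g_1y
\end{equation}
for some nonzero complex numbers $f_0,f_1,g_0,g_1$. In that case
\begin{equation}\label{eq:fact}
  D=(E-c-ff^*)(E-c+gg^*),
\end{equation}
and the Fermi surface is reducible at every energy.
\end{theorem}

A weighted Laplacian $(A\varphi)(u)=\sum_{v\sim u}w_{uv}(\varphi(v)-\varphi(u))$ with positive weights satisfies the sign condition in part~(a). So we also recover the second theorem of~\cite{LS}.

\begin{corollary}
On a connected planar doubly periodic graph with two vertices per period, every periodic Laplacian with positive weights has an irreducible Fermi surface at almost all energies.
\end{corollary}

\section{Reduction to two normal forms}

Let $S_a,S_b,S_c\subset\ZZ^2$ be the sets of exponents that occur in $a,b,c$. Since $\Gamma$ is connected, $S_b$ is not empty. For $p\in S_b$, put
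\[
  M_p=S_a\cup S_c\cup(S_b-p).
\]

\subsection{An excluded subgraph}

\begin{lemma}\label{lem:planar}
For every $p\in S_b$:
\begin{enumerate}
\item[(1)] $M_p$ generates $\ZZ^2$;
\item[(2)] $|\det(m,n)|\le1$ for all $m,n\in M_p$;
\item[(3)] $\det(m,n)=0$ for all $m\in S_a$ and $n\in S_c$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $m,n\in\ZZ^2$ be independent, and let $L=\ZZ m+\ZZ n$. Suppose that a $\ZZ^2$-periodic graph has vertices $u,v$ in different $L$-orbits with adjacencies
\begin{equation}\label{eq:weave}
  u\sim v,\qquad u\sim u+m,\qquad v\sim v+n .
\end{equation}
For $i,j\in\{0,1,2\}$, consider the paths
\[
  U_j=\{u+jn,\ u+m+jn,\ u+2m+jn\},\qquad
  V_i=\{v+im,\ v+im+n,\ v+im+2n\}.
\]
These six paths are disjoint, and the edge from $u+im+jn$ to $v+im+jn$ joins $U_j$ to $V_i$. This is a $K_{3,3}$ minor. So \eqref{eq:weave} cannot occur in the planar graph $\Gamma$ or in a periodic contraction of it. Taking $u=v_1$ and $v=v_2+p$ proves~(3).

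Now contract each edge $\{v_1+k,\,v_2+p+k\}$ to a vertex named $k$. In the resulting graph on $\ZZ^2$, distinct vertices are adjacent exactly when their difference lies in $\pm M_p$. This graph is connected, which proves~(1). If $m,n\in M_p$ and $|\det(m,n)|\ge2$, then $L\ne\ZZ^2$, so (1) gives some $k\in M_p\setminus L$. Then $u=0$ and $v=k$ satisfy~\eqref{eq:weave}. This contradiction proves~(2).
\end{proof}

\subsection{The two cases}

Let $e_1,e_2$ be the standard basis of $\ZZ^2$.

\begin{lemma}\label{lem:normal}
After a relabeling, one of the following holds.
\begin{description}
\item[Case I.] $a$ and $c$ do not involve $y$, and $S_b\subset\ZZ\times\{0,1\}$.
\item[Case II.] $c$ is constant, $\{e_1,e_2\}\subset S_a\subset\{-1,0,1\}^2$, and $S_b\subset\{0,1\}^2$.
\end{description}
\end{lemma}

\begin{proof}
We refer to the three parts of Lemma~\ref{lem:planar}. By (2), any two independent vectors of $M_p$ form a basis of $\ZZ^2$. Replacing $v_2$ by a translate lets us translate $S_b$ freely. Let $r$ be the dimension of the real span of $S_a\cup S_c$.

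If $r=2$, then by (3) one of $a,c$ is constant, say $c$. Choose the basis $e_1,e_2$ from $S_a$. Applying (2) with $m=e_1$ and $m=e_2$ puts both $S_a$ and $S_b-S_b$ inside $\{-1,0,1\}^2$. A translation of $S_b$ gives Case~II.

If $r=1$, take a nonzero vector of $S_a\cup S_c$ as $e_1$ and, using (1), complete it to a basis. Then $a$ and $c$ do not involve $y$. By (2), the second coordinates of points of $S_b$ differ by at most~$1$. A translation gives Case~I.

If $r=0$, then by (1) we may assume that $0,e_1,e_2\in S_b$. Let $n\in S_b$. From (2) with $p=0$ we get $|n_1|,|n_2|\le1$. With $p=e_1$ we get $|\det(n-e_1,e_2-e_1)|=|n_1+n_2-1|\le1$. So $n$ can have a negative coordinate only if $n=\pm q$, where $q=(1,-1)$. The points $q$ and $-q$ cannot both occur, since $\det(q-e_1,-q-e_1)=-2$. Interchanging $x$ and $y$ if necessary, we have $q\notin S_b$, and this is Case~I.
\end{proof}

In both cases $c=c(x)$, and
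\[
  a=a_0+a_1y+a_1^*y^{-1},\qquad b=b_0+b_1y,\qquad a_0,a_1,b_0,b_1\in\CC[x^{\pm1}].
\]
Therefore $D=Py+Q+P^*y^{-1}$, with
\begin{equation}\label{eq:PQ}
  P=-a_1(E-c)-b_1b_0^*,\qquad Q=(E-a_0)(E-c)-b_0b_0^*-b_1b_1^* .
\end{equation}
In Case~I, $a_1=0$, and $b_0b_1\ne0$ by Lemma~\ref{lem:planar}(1). In Case~II, $a_1\ne0$ and $a_0+c$ is not constant. In particular, $P\ne0$ in both cases.

\section{(Ir)reducibility of the Fermi surface}

Put $\cS=\CC[x^{\pm1},E]$. The rings $\cS$ and $\cS[y^{\pm1}]$ have unique factorization, and their units are the nonzero monomials not involving $E$. We call their irreducible elements {\em prime}, to avoid confusion with irreducibility at a fixed energy. ``Monic'' and ``degree'' refer to the variable $E$.

The {\em $y$-width} of a nonzero element is its highest exponent of $y$ minus its lowest, and the $x$-width is defined likewise. Widths add under multiplication, and the widths of $h$ are even if $h^*=h$. We also use the elementary fact that elements of $\cS$ with no common prime factor have only finitely many common zeros $(x,E)$ with $x\neq0$; see~\cite[\S1.6]{Fulton}.

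\subsection{The discriminant}

For any $P,Q\in\cS$, let $F=Py+Q+P^*y^{-1}$. Completing the square gives
\begin{equation}\label{eq:square}
  4Py\,F=(2Py+Q)^2-\delta,\qquad\text{where}\quad \delta=Q^2-4PP^* .
\end{equation}

\begin{lemma}\label{lem:disc}
Suppose that $F$ is prime, $P\ne0$, and $\delta$ is monic. If $F$ is reducible at infinitely many energies, then $\delta=\Delta R^2$, where $R\in\cS$ is monic and $\Delta\in\CC[E]$ is monic of positive degree.
\end{lemma}

\begin{proof}
Since $F$ is prime, $P$, $Q$ and $P^*$ have no common prime factor. So for almost all $E$ they have no common zero $x\ne0$, and $F(\cdot,E)$ has $y$-width~$2$. At such an energy, any factor of $y$-width $0$ is a monomial. A nontrivial factorization can therefore be written as
\[
  yF(\cdot,E)=(\phi_1y+\phi_0)(\psi_1y+\psi_0),\qquad \phi_j,\psi_j\in\CC[x^{\pm1}],
\]
and it gives $\delta(\cdot,E)=(\phi_1\psi_0-\phi_0\psi_1)^2$. Thus $\delta(\cdot,E)$ is a square for infinitely many~$E$.

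Factor $\delta$ into monic primes. Let $h$ be one that involves $x$, and let $k$ be its multiplicity. Being monic, $h$ contains both $x^0$ and another power of $x$, so $h(\cdot,E)$ has a nonzero root for almost all $E$. The prime $h$ does not divide $\delta/h^k$. Nor does it divide $\partial_xh$, which is nonzero and of lower degree. Hence, for almost all $E$, this root is a zero of $\delta(\cdot,E)$ of order exactly $k$. So $k$ is even, and $\delta=\Delta R^2$, where $\Delta$ collects the primes that do not involve $x$.

If $\Delta=1$, then by \eqref{eq:square} the prime $F$ divides one of the nonzero elements $2Py+Q\pm R$. This is impossible, as their $y$-widths are at most~$1$.
\end{proof}

\subsection{Irreducibility when $D$ is prime}

\begin{proposition}\label{prop:prime}
If $D$ is prime, then it is irreducible at almost all energies.
\end{proposition}

\begin{proof}
Suppose not. By \eqref{eq:PQ} and Lemma~\ref{lem:disc},
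\begin{equation}\label{eq:quartic}
  \delta=E^4-2(a_0+c)E^3+\dots=\Delta(E)\,R^2,\qquad \deg R\le1 .
\end{equation}

{\em Suppose first that $\delta$ involves $x$.} Then $R=E-\rho(x)$ with $\rho$ nonconstant. This is the only monic prime factor of $\delta$ that involves $x$, and $\delta^*=\delta$, so $\rho^*=\rho$. If $R$ divided $P$, it would divide $P^*$, then $Q^2=\delta+4PP^*$, and then $D$, which is prime of degree $2$. So $P(x,\rho(x))\ne0$ for almost all $x$.

Fix such an $x$ with $|x|=1$. At the real energy $E=\rho(x)$ we have $P^*=\bar P$ and $\delta=0$, so the number $y=-Q/(2P)$ has modulus~$1$. Keep $x$ and $y$ fixed and let $E$ vary. Both terms on the right of~\eqref{eq:square} vanish to at least second order at $E=\rho(x)$, while $P$ does not vanish there. Hence $\rho(x)$ is a double eigenvalue of the Hermitian $2\times2$ matrix $\hat A(x,y)$. That matrix is therefore scalar:
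\[
  a(x,y)=c(x)=\rho(x).
\]
This holds for infinitely many $x$, so $c=\rho$ is nonconstant. We are thus in Case~I, where $a=a_0$, and so $a_0=\rho$ as well. Comparing the coefficients of $E^3$ in~\eqref{eq:quartic} now gives $4\rho=2\rho+\text{constant}$, a contradiction.

{\em Suppose next that $\delta$ does not involve $x$.} Then $a_0+c$ is constant by~\eqref{eq:quartic}. So we are again in Case~I, and $P=-b_1b_0^*$. The equation $\partial_x\delta=0$ reads
\[
  Q\,\partial_xQ=2\,\partial_x(b_0b_0^*b_1b_1^*).
\]
The right side does not involve $E$, whereas $Q$ has degree $2$, so both sides vanish. Thus $b_0b_0^*b_1b_1^*$ is a nonzero constant, and $b_0$ and $b_1$ are monomials. It follows that $(E-a)(E-c)=Q+b_0b_0^*+b_1b_1^*$ does not involve $x$, so $a$ and $c$ are constant. But then $M_p$ contains only one nonzero vector, contrary to Lemma~\ref{lem:planar}(1).
\end{proof}

\subsection{Proof of Theorem~\ref{thm:class}: Reducibility and the tetrakis graph}

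If \eqref{eq:class} holds, then expanding gives \eqref{eq:fact}, and neither factor is a monomial at any energy.

Conversely, let $D$ be reducible at infinitely many energies. By Proposition~\ref{prop:prime} it is not prime. Since it is monic of degree $2$,
\[
  D=(E-\lambda)(E-\mu),\qquad \lambda,\mu\in\CC[x^{\pm1},y^{\pm1}].
\]
On the torus, $\lambda$ and $\mu$ are eigenvalues of a Hermitian matrix, so $\lambda^*=\lambda$ and $\mu^*=\mu$. The $y$-widths of the two factors are then even, and they add up to~$2$. We may therefore assume that $\mu$ involves $y$ and $\lambda$ does not. Then $a+c=\lambda+\mu$ involves $y$, so we are in Case~II. Subtracting the constant $c$ from $A$, we may take $c=0$. Now
\begin{equation}\label{eq:vieta}
  \lambda+\mu=a,\qquad \lambda\mu=-bb^*,\qquad \lambda a_1=-b_1b_0^*,
\end{equation}
where the third equation is the coefficient of $y$ in the second.

Suppose that $\lambda$ is constant. Then the prime $F=E-\mu=E+\lambda-a$ is reducible at infinitely many energies. Its discriminant $(E+\lambda-a_0)^2-4a_1a_1^*$ is monic of degree $2$, so Lemma~\ref{lem:disc} applies and forces $R=1$. This makes $a_0$ constant, which is false in Case~II.

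So $\lambda$ is nonconstant, and its $x$-width is at least $2$. Those of $b_0$ and $b_1$ are at most~$1$. By the third equation of~\eqref{eq:vieta}, $b_0$ and $b_1$ both have $x$-width $1$, and $a_1$ has $x$-width $0$. Thus $S_b=\{0,1\}^2$, and $a_1$ is constant because $e_2\in S_a$.

Let $x_0\ne0$ be a root of $\lambda$. The prime $x-x_0$ divides $bb^*$, so $b$ is divisible by $x-x_0$ or by $(x-x_0)^*$. In either event $b=fg$ with $f=f_0+f_1x$ and $g=g_0+g_1y$, and all four coefficients are nonzero. Then $b_1b_0^*=g_1\bar g_0\,ff^*$, and \eqref{eq:vieta} gives
\[
  \lambda=t\,ff^*,\qquad \mu=-t^{-1}gg^*
\]
for a nonzero constant $t$, which is real because $\lambda^*=\lambda$. Replacing $(f,g)$ by $(|t|^{1/2}f,\,|t|^{-1/2}g)$ gives $a=\pm(ff^*-gg^*)$. If the sign is negative, interchange $x$ with $y$ and $f$ with $g$. This is~\eqref{eq:class}. \qed

\subsection{Proof of Theorem~\ref{thm:main}}

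If (i) fails, Theorem~\ref{thm:class} gives both (ii) and the form~\eqref{eq:class}. We read the remaining assertions from that form.

(a) The coefficients of $x$ and $y$ in $a$ are $f_1\bar f_0$ and $-g_1\bar g_0$. The coefficients of $1$ and $xy$ in $b$ are $f_0g_0$ and $f_1g_1$. These four numbers are weights of edges other than loops. They cannot all be positive, because
\[
  (f_1\bar f_0)(-g_1\bar g_0)=-(f_1g_1)\,\overline{(f_0g_0)} .
\]

(b) We have $S_a\setminus\{0\}=\{\pm e_1,\pm e_2\}$, $S_b=\{0,1\}^2$, and $S_c\subset\{0\}$. Apart from loops, this is the tetrakis graph. Equation~\eqref{eq:fact} is \eqref{eq:form} with $C=-1$ and
\begin{align*}
  \alpha_1&=f_1\bar f_0, & \beta_1&=|f_0|^2+|f_1|^2+c, & \gamma_1&=-1,\\
  \alpha_2&=g_1\bar g_0, & \beta_2&=|g_0|^2+|g_1|^2-c, & \gamma_2&=1.
\end{align*}
Its two factors are prime, so it is the only factorization of $D$ in $\cS[y^{\pm1}]$. At a fixed energy the irreducible factors are two binomials $x-s$ and two binomials $y-s'$, with $s,s'\ne0$, and every factorization is a grouping of these. In particular, a factorization of type $D_1(z_1)D_2(z_2)$, in any basis of periods, requires $z_1,z_2$ to be $x^{\pm1},y^{\pm1}$ in some order, and it is then of the form~\eqref{eq:form}.

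Finally, let the coefficients of $A$ be real. Replacing $(f,g)$ by $(e^{i\theta}f,e^{-i\theta}g)$ does not change~\eqref{eq:class}, so we may take $f_0>0$. All products $f_ig_j$ are real, so $g_0$, $g_1$ and $f_1$ are real, and so are $\alpha_1$ and $\alpha_2$. Conversely, any nonzero real $f_0,f_1,g_0,g_1$ give a real operator satisfying~(ii). With the normalization $c=0$, formula~\eqref{eq:class} is the required parameterization by four real variables. \qed

\section{Necessity of the hypotheses: Examples}

The first two examples come from~\cite[\S5]{LS}.

\smallskip
{\bfseries A non-planar graph.}
Take $a=c=x+x^{-1}+y+y^{-1}$ and $b=1$. This is a pair of square grids joined vertex by vertex. The weights are positive, yet $D=(E-a-1)(E-a+1)$ is reducible at every energy. The graph contains the configuration~\eqref{eq:weave}.

\smallskip
{\bfseries A planar graph with weights of both signs.}
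Take $c=0$, $f=1+x$ and $g=1+y$ in~\eqref{eq:class}. The vertical edges of the tetrakis graph have weight $-1$, the other edges have weight $1$, and
\[
  D=-(x+x^{-1}+2-E)(y+y^{-1}+2+E).
\]

{\bfseries An exceptional energy.}
Take $c=0$, $b=1+x+y$ and $a=bb^*-1$. This is the triangular lattice with a vertex inserted in every other triangle. It is planar with positive weights, so (i) holds. Here $D=(E+1)(E-bb^*)$ is reducible at $E=0$. Thus the finite exceptional set in (i) cannot be omitted, and (i) does not imply that $D$ is prime.

\end{document}
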